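# Coherent composites of left and right derived functors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shulman showed that left and right derived functors, together with the transformations comparing their composites, form a double pseudofunctor at the level of homotopy categories. We lift it to a functor of double ∞-categories. The lift applies to all model categories and all derivable functors, with or without adjoints, and more generally whenever certain categories of factorizations are acyclic. We show that this condition is necessary for the construction, and that Shulman's own extension beyond model categories needs a stronger hypothesis than the one stated. For combinatorial model categories we prove a converse: every array of lax squares of left and right adjoints between presentable ∞-categories is derived from a point-set array, and the category of choices is weakly contractible.

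**Contents.** Part I. Theory: 1. Introduction. 2. Grids. 3. Approximations. 4. Biderivable categories. 5. The double functor Loc. 6. Counterexamples. Part II. Applications: 7. Base change and correspondences. 8. Presentable homotopy theories.

# Part I. Theory

## 1. Introduction

Much of homotopy theory rests on the principle that homotopies should be remembered. Applied to a model category, this principle replaces the homotopy category by an ∞-category. Applied to a diagram of left Quillen functors, it produces a coherent diagram of left derived functors. It is less clear what it produces when left and right derived functors are mixed.

For homotopy categories, the answer is due to Shulman [Sh]. Consider a square

$$\begin{array}{ccc} A & \xrightarrow{\ f\ } & C\\ {\scriptstyle h}\big\downarrow & & \big\downarrow{\scriptstyle k}\\ B & \xrightarrow{\ g\ } & D\end{array}\qquad\qquad \alpha\colon kf\to gh, \tag{1.1}$$

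where $h,k$ are left Quillen and $f,g$ are right Quillen. For $a$ both cofibrant and fibrant, the composite

$$kQfa\to kfa\xrightarrow{\alpha} gha\to gRha \tag{1.2}$$

represents a transformation $\mathbf Lk\,\mathbf Rf\to\mathbf Rg\,\mathbf Lh$. Such squares form a double category $\mathsf{Model}$, and the main theorem of that paper [Sh, Theorem 7.6] says that (1.2) defines a double pseudofunctor $\mathrm{Ho}$ on it. A lift to the homotopy 2-category of quasicategories is suggested in [Sh, Remark 7.10].

Many purposes require more. For example, the base change maps of sheaf theory have the form (1.2). To assemble them into a functor from correspondences to ∞-categories, one needs compatible homotopies in every dimension. We prove three things.

1. The double pseudofunctor $\mathrm{Ho}$ lifts to a functor $\mathrm{Loc}$ of double ∞-categories (Theorem 5.2). Its domain consists of what we call *coherent* categories. These include all model categories, with or without functorial factorizations. The functors need not have adjoints and may have several variables.
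2. Coherence is necessary as well as sufficient for our construction (Theorem 6.1), and without it there may be no lift of any kind (Proposition 6.3). The extension of $\mathrm{Ho}$ to derivable categories in [Sh, Theorem 8.10] fails as stated, even for homotopy categories (Example 6.2).
3. On combinatorial model categories, $\mathrm{Loc}$ does nothing but invert Quillen equivalences. The result is the double ∞-category of presentable ∞-categories, left adjoints, right adjoints and arbitrary natural transformations (Theorem 8.1 and Corollary 8.5).

Several parts of this picture are known. Single Quillen adjunctions are lifted in [MG1]. Diagrams of derived functors of one handedness are treated by Hinich [Hi1, Hi2] and Nikolaus–Scholze [NS, Appendix A], and Hinich also treats diagrams of adjunctions. The ∞-categorical calculus of mates is developed in [HHLN]. For Quillen functors alone, these tools offer another route to a lift, by trading each right adjoint for its left adjoint. That route is closed for general derivable functors, which is where the obstructions in (2) appear. Malkiewich [Mal, §4.2] compares longer mixed composites in homotopy categories. Finally, (3) extends Pavlov's theorem [Pa], which concerns left adjoints and invertible transformations only. Renaudin [Re] had studied the 2-categorical localization, and Arakawa [Ar] has proved a monoidal version of Pavlov's theorem.

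From Hinich we take the idea of deriving a diagram by localizing its Grothendieck construction. For a mixed diagram this construction is neither a cartesian nor a cocartesian fibration, so his theorem does not apply to it. It does apply in one direction to the cofibrant objects, and in the other direction to the fibrant objects. Our main observation is that these two subcategories have the same localization.

The first part of the paper develops the theory. We recall the double ∞-category of lax squares in §2, set up our hypotheses in §§3–4, prove the main theorem in §5, and test its hypotheses in §6. The second part applies it to base change (§7) and to presentable ∞-categories (§8).

From now on *category* means ∞-category, and 1-categories are called *ordinary*. Model categories are ordinary. We write $\mathcal S$ for the category of spaces, enlarging the universe when necessary.

## 2. Grids

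A **double ∞-category** is a bisimplicial space satisfying the Segal condition in each variable, and a **double functor** is a map of bisimplicial spaces. We identify a strict double category with its nerve, whose $(m,n)$-cells are the $m\times n$ arrays of squares. The target of our double functor is most easily described with fibrations.

**Definition 2.1.** An **$(m,n)$-grid** is a functor $E\to[m]^{op}\times[n]$ such that

- the projection to $[n]$ is a cocartesian fibration whose cocartesian arrows lie over identities of $[m]^{op}$, and
- the projection to $[m]^{op}$ is a cartesian fibration whose cartesian arrows lie over identities of $[n]$.

We write $\mathsf{Sq}_{m,n}$ for the space of $(m,n)$-grids. Pullback makes $\mathsf{Sq}$ a bisimplicial space.

These are the *lax bifibrations* of [Hi2] and the *curved orthofibrations* of [HHLN]. We call cartesian transport $E_{ij}\to E_{i+1,j}$ *horizontal*, and cocartesian transport $E_{ij}\to E_{i,j+1}$ *vertical*. We use two known descriptions of grids.

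**(G1)** Straightening over $[n]$ identifies a grid with a sequence $E^0\to\dots\to E^n$ of cartesian fibrations over $[m]^{op}$, its *rows*, joined by arbitrary functors over $[m]^{op}$ [Hi2, §3.1].

**(G2)** Grids are naturally equivalent to functors from the Gray product of $[m]$ and $[n]$ to the $(\infty,2)$-category of categories. Maps preserving cartesian and cocartesian arrows correspond to natural transformations [HHLN, Theorems D and E]. This Gray product is the usual strict 2-category, whose hom-categories are posets of lattice paths; see [Mae, Corollary 7.11] and the comparisons collected in [LR, §1].

Thus $\mathsf{Sq}$ is the double ∞-category of lax squares of [GR].

**Example 2.2.** An array of squares (1.1) has a Grothendieck construction, which is a grid. For a single square its fibers are $E_{00}=A$, $E_{10}=C$, $E_{01}=B$ and $E_{11}=D$. An arrow from $c\in C$ to $b\in B$ is an arrow $kc\to gb$ in $D$. Arrows $c\to a\to b$ through $A$ amount to $q\colon c\to fa$ and $r\colon ha\to b$, and their composite is

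$$kc\xrightarrow{kq}kfa\xrightarrow{\alpha}gha\xrightarrow{gr}gb. \tag{2.3}$$

Arrows $c\to d\to b$ through $D$ amount to $kc\to d\to gb$, and are composed in $D$. Every $(1,1)$-grid has this form.

A **relative category** is a category $C$ with a class of weak equivalences that contains the equivalences and satisfies 2-out-of-3. Its localization is written $\gamma\colon C\to LC$. A functor is **homotopical** if it preserves weak equivalences; in $\mathcal S$ these are the equivalences. Full subcategories inherit weak equivalences. When the fibers of a fibration over a poset are relative categories, the weak equivalences of the total category are those in the fibers.

**Lemma 2.4** (Hinich [Hi1, Proposition 2.1.4]). *Let $E\to[n]$ be a cocartesian fibration with relative fibers and homotopical transport functors. Then $LE\to[n]$ is a cocartesian fibration with fibers $L(E_j)$, and $\gamma$ preserves cocartesian arrows.*

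It follows that every cocartesian arrow of $LE$ is the image of one of $E$, and that forming $LE$ commutes with base change. The dual statements hold for cartesian fibrations.

## 3. Approximations

Cofibrant replacements in the fibers of a grid need not assemble into a functor on the total category. We therefore isolate a consequence of their existence that does pass to total categories. It is an ∞-categorical variant of the derivability structures of Kahn–Maltsiniotis [KM].

**Definition 3.1.** A full subcategory $\iota\colon A\subset C$ of a relative category is a **left approximation** if

- (a) $L\iota\colon LA\to LC$ is an equivalence, and
- (b) for every homotopical $\Phi\colon C\to\mathcal S$ and $y\in C$, the map $\operatorname{colim}_{a\in A\downarrow y}\Phi(a)\to\Phi(y)$ is an equivalence.

It is a **right approximation** if $A^{op}\subset C^{op}$ is a left approximation.

**Lemma 3.2.** *$A$ is a left approximation if and only if $L\iota$ is essentially surjective and left Kan extension $\iota_!$ preserves homotopical functors to $\mathcal S$.*

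*Proof.* If (a) holds, every homotopical $\Phi$ on $A$ extends to a homotopical functor on $C$, and by (b) this extension is $\iota_!\Phi$.

Conversely, the hypotheses restrict $\iota_!\dashv\iota^*$ to an adjunction between $\mathrm{Fun}(LA,\mathcal S)$ and $\mathrm{Fun}(LC,\mathcal S)$. Its unit is invertible and its right adjoint is conservative, so it is an equivalence. Invertibility of the counit is (b). The left adjoint is $(L\iota)_!$, and restricting it to corepresentables shows that $L\iota$ is fully faithful. ∎

**Lemma 3.3.** *If there are a functor $Q\colon C\to A$ and a natural weak equivalence $Q\to\mathrm{Id}$, then $A$ is a left approximation.*

*Proof.* The functor $Q$ is homotopical and induces an inverse to $L\iota$. For (b), let $T$ be the endofunctor of $A\downarrow y$ sending $a\to y$ to $Qa\to y$. There are natural transformations
$$\mathrm{Id}\leftarrow T\to\mathrm{const}_{Qy},$$
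and $\Phi$ inverts the first. Hence the identity of $\operatorname{colim}_{A\downarrow y}\Phi$ factors through the coprojection $e$ from $\Phi(Qy)$. The composite of $e$ with the map to $\Phi(y)$ is an equivalence. Thus $e$ has both a section and a retraction, and (b) follows. ∎

**Lemma 3.4.** *Let $E\to[m]^{op}$ be a cartesian fibration with relative fibers and homotopical transport functors. If $A_i\subset E_i$ are left approximations, then so is the full subcategory $A\subset E$ that they span.*

*Proof.* We use Lemma 3.2 and induction on $m$. Essential surjectivity is clear. For $\Phi\colon A\to\mathcal S$, let $\hat\Phi$ be its left Kan extension to $E$.

Let $E'$ be the part of $E$ over $\{1,\dots,m\}$. There are no arrows from $E_0$ to $E'$, so $\hat\Phi|_{E'}$ is Kan extended from $A\cap E'$. By induction it is homotopical if $\Phi$ is.

Let $f\colon E_0\to E_1$ be the transport, and let $y\in E_0$. The cartesian arrows give a square

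$$\begin{array}{ccc}\operatorname{colim}_{a\in A_0\downarrow y}\hat\Phi(fa)&\longrightarrow&\hat\Phi(fy)\\ \big\downarrow&&\big\downarrow\\ \operatorname{colim}_{a\in A_0\downarrow y}\Phi(a)&\longrightarrow&\hat\Phi(y).\end{array}$$

We claim that it is a pushout for every $\Phi$. All four corners preserve colimits in $\Phi$, so we may take $\Phi=\mathrm{Map}(z,-)$ with $z\in A$. If $z\in E'$, both vertical maps are equivalences. If $z\in A_0$, the upper corners are empty and the lower map is an equivalence. This proves the claim.

Now let $\Phi$ be homotopical. Then so is $\hat\Phi\circ f$, and the upper map is an equivalence by (b) for $A_0$. Hence so is the lower map. Thus $\hat\Phi|_{E_0}$ is Kan extended from $A_0$, and it is homotopical by Lemma 3.2. ∎

## 4. Biderivable categories

The following is modeled on the derivable categories of [Sh, §8].

**Definition 4.1.** A **biderivable category** is a relative category $C$ with replete full subcategories $C_Q$ and $C_R$ such that, writing $C_{QR}=C_Q\cap C_R$,

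- $C_Q\subset C$ and $C_{QR}\subset C_R$ are left approximations, and
- $C_R\subset C$ and $C_{QR}\subset C_Q$ are right approximations.

We call the objects of $C_Q$, $C_R$ and $C_{QR}$ *cofibrant*, *fibrant* and *bifibrant*. A functor $h\colon C\to D$ is **left derivable** if it restricts to a homotopical functor $C_Q\to D_Q$. Its derived functor $\mathbf Lh$ is then
$$LC\simeq L(C_Q)\to L(D_Q)\simeq LD.$$
Right derivable functors $f$ and their derived functors $\mathbf Rf$ are dual.

We need one further axiom. A space is **acyclic** if its unreduced suspension is contractible, or equivalently if it has the integral homology of a point.

**Definition 4.2.** For $u\colon x\to y$ with $x$ cofibrant and $y$ fibrant, let $\mathrm{Fact}(u)$ be the category of factorizations $x\to z\to y$ of $u$ with $z$ bifibrant. A biderivable category is **coherent** if the classifying space $|\mathrm{Fact}(u)|$ is acyclic for every such $u$.

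**Example 4.3.** If $C_Q=C$ and $C_R$ is a right approximation, then $C$ is coherent, because $y$ is terminal in $\mathrm{Fact}(u)$. In particular, every relative category has a coherent *trivial structure*, with $C_Q=C_R=C$.

**Example 4.4.** Coherent categories are closed under opposites and finite products. For products, condition (a) holds because $L$ preserves finite products [Ci, Proposition 7.1.13], and (b) follows by iterating colimits. Finite products of acyclic spaces are acyclic.

To treat model categories we use a standard test.

**Lemma 4.5.** *A nonempty category $K$ is weakly contractible if every functor from a finite poset to $K$ is joined to a constant functor by a zigzag of natural transformations.*

*Proof.* Every map from a sphere to $\mathrm{Ex}^\infty K$ is represented by a map $\mathrm{Sd}^r\partial\Delta^p\to K$ with $r\ge1$. Its source is the nerve of a finite poset. ∎

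**Proposition 4.6.** *Every model category $M$, with its cofibrant and fibrant objects, is coherent. Functorial factorizations are not required.*

*Proof.* Let $u\colon x\to y$ have cofibrant source. Consider the categories of factorizations $x\to z\to y$ in which

1. $z$ is cofibrant and $z\to y$ is a weak equivalence;
2. $z$ is bifibrant and $z\to y$ is a weak equivalence;
3. $z$ is bifibrant.

In the last two cases we assume $y$ fibrant. Let $K$ be any of these categories. We claim that it is weakly contractible.

Factor $u$ as a cofibration $x\to z_0$ followed by a trivial fibration. Then $z_0\in K$. Let $Z$ be a diagram in $K$ indexed by a finite poset. Working in the model category of objects between $x$ and $y$, choose an objectwise trivial fibration $Z'\to Z$ with $Z'$ projectively cofibrant. This is done by the usual finite induction over latching objects. Then $Z'$ is again a diagram in $K$, and lifting against $z_0\to y$ gives a map $Z'\to\mathrm{const}_{z_0}$. Lemma 4.5 proves the claim.

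Now let $A\subset C$ be $M_Q\subset M$ or $M_{QR}\subset M_R$. For $y\in C$, let $K_y\subset A\downarrow y$ be the full subcategory of weak equivalences. Cases (1) and (2), with $x$ initial, show that $K_y$ is weakly contractible. With $x\in A$ arbitrary, they show that $K_y$ is cofinal.

A homotopical $\Phi\colon A\to\mathcal S$ inverts all arrows of $K_y$. So $\Phi(z)\to\iota_!\Phi(y)$ is an equivalence for every $z\in K_y$, and 2-out-of-3 shows that $\iota_!\Phi$ is homotopical. By Lemma 3.2 and duality, $M$ is biderivable. Case (3) gives coherence. ∎

Left Quillen functors of any number of variables are left derivable, by Ken Brown's lemma, and dually for right Quillen functors.

## 5. The double functor Loc

A grid is **derivable** if its fibers are equipped with biderivable structures for which the vertical functors are left derivable and the horizontal ones are right derivable. Derivable grids with coherent fibers form a double ∞-category $\mathsf{Coh}$. By Proposition 4.6 it receives a double functor from $\mathsf{Model}$.

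For a derivable grid $E$, let $E_Q$, $E_R$ and $E_{QR}$ be the full subcategories of objects that are cofibrant, fibrant and bifibrant in their fibers.

We will use acyclicity through its relation to epimorphisms, an idea found in [HH]. A map $e\colon S\to T$ of spaces is an *epimorphism* if the fold map $T\sqcup_ST\to T$ is an equivalence. Epimorphisms are closed under colimits in the arrow category, and $K\to *$ is one exactly when $K$ is acyclic. Hence a map with acyclic fibers is an epimorphism. An epimorphism $e$ with a retraction $r$ is an equivalence, since $ere\simeq e$ implies $er\simeq\mathrm{id}$.

**Lemma 5.1.** *If $E\to[m]^{op}$ is a derivable $(m,0)$-grid with coherent fibers, then $E_{QR}\subset E_Q$ is a right approximation.*

*Proof.* Let $A\subset B$ be either $E_R\subset E$ or $E_{QR}\subset E_Q$. For a presheaf $\Psi$ on $A$, let $\hat\Psi$ be its left Kan extension to $B^{op}$. Let $\hat\Psi_i$ be the left Kan extension of $\Psi|_{A_i}$ to $B_i^{op}$. For $x\in B_i$ there is a comparison map
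$$e\colon\hat\Psi_i(x)\to\hat\Psi(x).$$
If $\Psi$ is homotopical, then so is $\hat\Psi_i$. By Lemma 3.2, $A\subset B$ is therefore a right approximation provided $e$ is an equivalence for homotopical $\Psi$.

Both sides of $e$ preserve colimits in $\Psi$, so we first examine $\Psi=\mathrm{Map}(-,z)$ with $z\in A_{i'}$. If $i'>i$, both sides are empty. Otherwise let $y\in E_i$ be the transport of $z$, which is fibrant. Then $e$ is the map
$$\operatorname*{colim}_{a\in(x\downarrow A_i)^{op}}\mathrm{Map}(a,y)\longrightarrow\mathrm{Map}(x,y).$$
Its fiber over $u$ is the classifying space of the category of factorizations of $u$ through $A_i$.

For $E_R\subset E$, this category has the terminal object $y$. So $e$ is an equivalence for all $\Psi$, and $E_R\subset E$ is a right approximation.

For $E_{QR}\subset E_Q$, this category is $\mathrm{Fact}(u)$. So $e$ is an epimorphism for representable $\Psi$, and hence for all $\Psi$. It remains to find a retraction when $\Psi$ is homotopical.

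The functor $E_R\to[m]^{op}$ is a cartesian fibration with homotopical transport. By Lemma 3.4 and the case already treated, the functors
$$L(E_{QR})\to L(E_R)\to LE$$
are equivalences. Hence $\Psi$ extends to a homotopical presheaf $\tilde\Psi$ on $E$. The composite
$$\hat\Psi_i(x)\xrightarrow{e}\hat\Psi(x)\to\tilde\Psi(x)$$
is an equivalence by condition (b) for $(E_i)_{QR}\subset(E_i)_Q$. This gives the retraction. ∎

**Theorem 5.2.** *Let $E$ be a derivable $(m,n)$-grid with coherent fibers. Then*
$$L(E_Q)\longleftarrow L(E_{QR})\longrightarrow L(E_R)$$
*are equivalences, and $\mathrm{Loc}(E)=L(E_{QR})$ is an $(m,n)$-grid. This defines a double functor*
$$\mathrm{Loc}\colon\mathsf{Coh}\longrightarrow\mathsf{Sq}$$
*with the following properties.*

1. *It sends $C$ to $LC$, a vertical arrow $h$ to $\mathbf Lh$, and a horizontal arrow $f$ to $\mathbf Rf$.*
2. *Given a square (1.1), bifibrant objects $a,b,c$, and arrows $q\colon c\to fa$ and $r\colon ha\to b$, the composite*
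$$\gamma kc\simeq\mathbf Lk(\gamma c)\to\mathbf Lk\,\mathbf Rf(\gamma a)\xrightarrow{\mathrm{Loc}(\alpha)}\mathbf Rg\,\mathbf Lh(\gamma a)\to\mathbf Rg(\gamma b)\simeq\gamma gb$$
*is the image of (2.3).*
3. *It preserves finite products and commutes with passage to opposite categories.*

*Proof.* The vertical functors are left derivable, so $E_Q\to[n]$ is a cocartesian fibration with homotopical transport. By Lemma 5.1, each of its fibers $E^j_Q$ has $E^j_{QR}$ as a right approximation. By the dual of Lemma 3.4, $E_{QR}\subset E_Q$ is a right approximation. Applying this to the $(n,m)$-grid $E^{op}$ shows that $E_{QR}\subset E_R$ is a left approximation. This gives the two equivalences, which lie over $[m]^{op}\times[n]$.

By Lemma 2.4, $L(E_Q)\to[n]$ is a cocartesian fibration. Its cocartesian arrows come from $E_Q$, so they lie over identities of $[m]^{op}$. Dually, $L(E_R)\to[m]^{op}$ is a cartesian fibration whose cartesian arrows lie over identities of $[n]$. Thus $\mathrm{Loc}(E)$ is a grid. The same lemma shows that its formation commutes with base change in $[n]$, using $E_Q$, and in $[m]$, using $E_R$.

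The bisimplicial spaces $\mathsf{Coh}$ and $\mathsf{Sq}$ correspond to right fibrations over $\Delta\times\Delta$, whose objects are grids and whose arrows are pullback squares. The construction $E\mapsto L(E_{QR})$ is functorial, and we have just seen that it preserves these squares. It is therefore a map of right fibrations, that is, a double functor. Property (1) is Lemma 2.4 for $(m,n)=(0,1)$ and its dual for $(1,0)$.

For (2), the arrow (2.3) has cofibrant source and fibrant target. By coherence it factors as
$$kc\xrightarrow{s}d\xrightarrow{t}gb$$
with $d$ bifibrant. By Example 2.2, the arrows $c\to a\to b$ and $c\to d\to b$ determined by $q,r,s,t$ form a commutative square in $E_{QR}$. Cartesian arrows of $\mathrm{Loc}(E)$ come from $E_R$ and cocartesian ones from $E_Q$. So the images of the four sides correspond to $\gamma q,\gamma r,\gamma s,\gamma t$. Example 2.2, now applied to $\mathrm{Loc}(E)$, identifies the composite in (2) with $\gamma t\circ\gamma s$.

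For (3), the projections induce a map from $\mathrm{Loc}$ of a fiberwise product to the fiberwise product of the localized grids. It preserves cartesian and cocartesian arrows and is an equivalence on fibers, so it is an equivalence. The definition of $\mathrm{Loc}$ is self-dual. ∎

**Corollary 5.3.** *On ordinary coherent categories, $\mathrm{Loc}$ induces a double pseudofunctor to the double category of squares in the homotopy 2-category of quasicategories. Passing to homotopy categories and restricting to $\mathsf{Model}$ recovers Shulman's $\mathrm{Ho}$.*

*Proof.* By (G2), each grid gives a pasting diagram in the homotopy 2-category. The cells of bidegrees $(2,0)$ and $(0,2)$, together with the degenerate edges, supply the constraints. Bidegrees $(3,0)$ and $(0,3)$ give the pseudofunctor axioms. Bidegrees $(2,1)$ and $(1,2)$, together with the degenerate squares, give the double naturality axioms of [Sh, Definition 6.1].

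The constraints are induced by strict composition on cofibrant or fibrant objects, so they are the usual ones. Taking $q$ and $r$ to be replacements in property (2) gives (1.2). ∎

In particular, derived transformations of ∞-categories are compatible with mates, since double pseudofunctors preserve mates [Sh, §6].

## 6. Counterexamples

We first show that acyclicity is exactly what the construction needs.

**Theorem 6.1.** *An ordinary biderivable category $D$ is coherent if and only if $L(E_{QR})$ is a grid for every derivable square (1.1) with last corner $D$ and trivial structures at its other corners.*

*Proof.* One direction is Theorem 5.2. For the other, fix $x\in D_Q$ and $y\in D_R$. Take $A=\emptyset$, $C=\{c\}$ and $B=\{b\}$, with $kc=x$ and $gb=y$. Suppose that $X=L(E_{QR})$ is a grid.

Let $\iota\colon D_{QR}\subset E_{QR}$ and $H=\mathrm{Hom}(c,-)$. Let $\Phi$ be the cofiber of $(\iota_!\iota^*H)_+\to H_+$, a functor from $E_{QR}$ to pointed spaces. It vanishes on $D_{QR}$, and
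$$\Phi(b)\simeq\bigvee_{u\colon x\to y}\Sigma|\mathrm{Fact}(u)|,$$
where $\Sigma$ is unreduced suspension. Since $\Phi$ vanishes on $D_{QR}$ it is homotopical, so $\Phi\simeq\gamma^*\gamma_!\Phi$.

Now $\gamma_!\Phi$ is the cofiber of a map to $\mathrm{Map}(\gamma c,-)_+$ from a colimit of functors $\mathrm{Map}(\gamma z,-)_+$ with $z\in D_{QR}$. Choose a cocartesian arrow $\gamma c\to d$ with $d\in X_{11}$. On the bottom row $X^1$ we have $\mathrm{Map}(\gamma c,-)\simeq\mathrm{Map}(d,-)$. Hence $\gamma_!\Phi|_{X^1}$ is left Kan extended, as a pointed functor, from $X_{11}$. It vanishes there, so $\Phi(b)$ is contractible and each $\mathrm{Fact}(u)$ is acyclic. ∎

A derivable category in the sense of [Sh, Definition 8.1] has functors $Q\colon C\to C_Q$ and $R\colon C\to C_R$, with natural weak equivalences $Q\to\mathrm{Id}\to R$. It is required to satisfy *one* of the inclusions
$$Q(C_R)\subset C_R,\qquad R(C_Q)\subset C_Q.$$
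Theorem 8.10 of that paper asserts that (1.2) defines a double pseudofunctor on such categories. One inclusion is not enough.

**Example 6.2.** Let $C$ be the square poset with $c<x<r$ and $c<b<r$, and let all its arrows be weak equivalences. Put $C_Q=\{c,b\}$ and $C_R=\{x,b,r\}$. Let $Q$ be constant at $c$, and let $Rz=z\vee b$. Then $R(C_Q)\subset C_Q$. Give $\mathrm{Set}$ and the terminal category $1$ trivial structures, with isomorphisms as weak equivalences.

Define $F,G\colon C\to\mathrm{Set}$ by $F(c)=\emptyset$ and $G(x)=\{0,1\}$, all other values being singletons, with $G(c)\to G(x)$ picking out $0$. Then $F$ is right derivable and $G$ is left derivable. There is a natural transformation $\beta\colon F\to G$ for which $\beta_x$ picks out $1$. Consider

$$\begin{array}{ccccc}1&\xrightarrow{\ x\ }&C&\xrightarrow{\ F\ }&\mathrm{Set}\\ \big\Vert&&\big\downarrow{\scriptstyle G}&&\big\Vert\\ 1&\xrightarrow{\{0,1\}}&\mathrm{Set}&=&\mathrm{Set},\end{array}$$

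with the identity transformation on the left and $\beta$ on the right.

The composite square has trivial corners, so its derived transformation is $\beta_x$, which picks out $1$. The derived transformation of the left square is $G(Qx)\to G(x)$. So the composite of the two derived squares picks out $0$, and double naturality fails.

This example does not affect [Sh, Theorem 7.6], whose proof has both inclusions available. With both inclusions, a derivable category is biderivable by Lemma 3.3. However, there is then a further obstruction one dimension higher.

**Proposition 6.3.** *Let $\mathbb D$ be the double category of derivable categories satisfying both inclusions. There is no double functor $\mathbb D\to\mathsf{Sq}$ that sends each $C$ to $LC$ and agrees with $\mathrm{Loc}$ on the categories with trivial structure.*

*Proof.* Let $C=[1]\times[2]$, with all arrows weak equivalences, so that $LC\simeq1$. Put $x=(0,1)$ and $y=(1,1)$, and let
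$$C_Q=C\setminus\{y\},\quad C_R=C\setminus\{x\},\quad Q(s,t)=(s,0),\quad R(s,t)=(s,2).$$
Both inclusions hold. Let $\mathrm{Ch}$ be the category of chain complexes of abelian groups, with quasi-isomorphisms and the trivial structure. Let $\mathbb Z\to T\to\mathbb Z[1]$ be the exact sequence in which $T$ is the cone on $\mathbb Z$.

Define $F\colon C\to\mathrm{Ch}$ to be $\mathbb Z$ at $x$, constant at $T$ strictly above $x$, and zero elsewhere. Define $G$ to be $\mathbb Z[1]$ at $y$ and zero elsewhere. Then $F$ is right derivable, $G$ is left derivable, and $T\to\mathbb Z[1]$ defines $\beta\colon F\to G$. Form the array

$$\begin{array}{ccccc}1&=&1&\xrightarrow{\ \mathbb Z\ }&\mathrm{Ch}\\ \big\Vert&&\big\downarrow{\scriptstyle x}&&\big\Vert\\ 1&\xrightarrow{\ y\ }&C&\xrightarrow{\ F\ }&\mathrm{Ch}\\ \big\Vert&&\big\downarrow{\scriptstyle G}&&\big\Vert\\ 1&\xrightarrow{\mathbb Z[1]}&\mathrm{Ch}&=&\mathrm{Ch},\end{array}$$

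with $x\to y$ at the upper left, $\beta$ at the lower right, and identities in the other two squares.

Suppose the double functor exists. By (G2), the image of this array gives a coherent diagram in $L\mathrm{Ch}$ indexed by the six lattice paths:
$$\mathbb Z\to Z_0\to\{Z_1,Z_2\}\to Z_3\to\mathbb Z[1].$$
Here $Z_0,Z_1,Z_2,Z_3$ correspond to the paths $Fx,Fy,Gx,Gy$. The map $Z_0\to Z_1$ is the image of an arrow of $LC$, so it is an equivalence.

Deleting the middle column or the middle row leaves an array of trivial structures. On such arrays $\gamma\colon E\to\mathrm{Loc}(E)$ preserves cartesian and cocartesian arrows, naturally in the array. This determines the two triangles $\mathbb Z\to Z_i\to\mathbb Z[1]$, for $i=1,2$, compatibly along their common edge. Together they form the image of the strictly commutative square

$$\begin{array}{ccc}\mathbb Z&\to&T\\ \downarrow&&\downarrow\\ 0&\to&\mathbb Z[1].\end{array}$$

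This is a homotopy pushout, so $Z_1\sqcup_{\mathbb Z}Z_2\to\mathbb Z[1]$ is an equivalence. But this map factors through $Z_1\sqcup_{Z_0}Z_2\simeq Z_2\simeq0$, a contradiction. ∎

**Remark 6.4.** The structures on complexes of sheaves in [Sh, §10] are coherent by Example 4.3. We have not determined whether the structure on ex-spaces in [Sh, §9] is coherent.

# Part II. Applications

## 7. Base change and correspondences

Theorem 5.2 does not say when a derived transformation is invertible. It shows that once invertibility has been checked in homotopy categories, no further coherence needs to be supplied.

**Corollary 7.1.** *Let $\mathbb K\to\mathsf{Coh}$ be a double functor such that the derived transformation of every square is invertible on homotopy categories. Then the derived functors and transformations assemble into a map from the diagonal of $\mathbb K$ to the nerve of $\mathrm{Cat}_\infty$.*

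*Proof.* Invertibility of a natural transformation is detected in the homotopy category. By (G1), a grid with invertible squares is a sequence of functors preserving cartesian arrows. Naturally in $m$ and $n$, this is the same as a functor $[m]\times[n]\to\mathrm{Cat}_\infty$. Take $m=n$ and restrict to the diagonal. ∎

**Example 7.2.** Let $\mathbb K$ have locally compact Hausdorff spaces as objects, continuous maps as horizontal arrows, reversed continuous maps as vertical arrows, and pullbacks as squares. Its diagonal presents the category of correspondences [LZ, Theorem 4.27 and the discussion following it].

Let $\mathrm{Ch}^+(X)$ be the category of bounded below complexes of sheaves, with quasi-isomorphisms. Declare all objects cofibrant, and the complexes of c-soft sheaves fibrant. Godement resolution, Lemma 3.3 and Example 4.3 make this category coherent.

Inverse images $v^*$ are exact, hence left derivable. Direct images with proper support $p_!$ are right derivable [KS, §2.5]. The point-set base change maps $v^*p_!\to p'_!v'^*$ are compatible with pasting, being restrictions of the mates for $p_*$. So they define a double functor $\mathbb K\to\mathsf{Coh}$.

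The classical proof of base change [KS, Proposition 2.6.7] shows that (1.2) is a quasi-isomorphism, because $v'^*$ takes c-soft sheaves to sheaves that are c-soft on the fibers of $p'$. We obtain a functor from correspondences to ∞-categories, sending $X$ to $D^+(X)$ and $X\xleftarrow{v}Z\xrightarrow{p}Y$ to $\mathbf Rp_!\,v^*$. Such functors are well known from six-functor formalisms. The present construction uses only the point-set data, with no compactifications and no adjoint to $p_!$.

## 8. Presentable homotopy theories

Call a grid **presentable** if its fibers are presentable, its vertical functors are left adjoints, and its horizontal functors are right adjoints. These grids form a double ∞-category $\mathsf{Pr}\subset\mathsf{Sq}$. We show that the combinatorial part of $\mathsf{Model}$ presents $\mathsf{Pr}$. Like Pavlov [Pa], we follow Dugger [Du1, Du2] in presenting model categories by simplicial presheaves. The additional work is to carry along the noninvertible transformations.

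Fix $m$ and $n$. A **chain** is a sequence $E^0\to\dots\to E^n$ of *cocartesian* fibrations over $[m]^{op}$, joined by arbitrary functors over $[m]^{op}$. A map of chains is a natural transformation whose components preserve cocartesian arrows. The *structure functors* of a chain are the functors $E_{i+1,j}\to E_{ij}$ and $E_{ij}\to E_{i,j+1}$.

A cartesian fibration is cocartesian exactly when its transport functors have left adjoints. So by (G1) a presentable grid is the same as a **presentable chain**: its fibers are presentable and its structure functors preserve colimits. Likewise, an array of combinatorial model categories in $\mathsf{Model}$ is, up to equivalence, the same as a **Quillen chain**: its fibers are combinatorial model categories and its structure functors are left Quillen. Maps of presentable chains must preserve colimits fiberwise, and maps of Quillen chains must be fiberwise left Quillen.

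For a Quillen chain $E$, Theorem 5.2 identifies $\mathrm{Loc}(E)$ with the chain $j\mapsto L(E^j_Q)$. This is functorial in maps of Quillen chains by Lemma 2.4, and presentable by [HA, 1.3.4.22 and 1.3.4.26].

**Theorem 8.1.** *For every presentable grid $X$, the category $\mathrm{Mod}(X)$ of Quillen chains $E$ equipped with an equivalence $\mathrm{Loc}(E)\simeq X$ is weakly contractible.*

In particular, every transformation $kf\to gh$ in a square of presentable categories, with $h,k$ left adjoints and $f,g$ right adjoints, is derived from a square in $\mathsf{Model}$.

We need three lemmas. Write $\mathcal P(S)$ for the presheaves on a small category $S$. A functor from $S$ to a presentable category $Y$ is **dense** if the restricted Yoneda functor $Y\to\mathcal P(S)$ is fully faithful. Then $Y$ is the localization of $\mathcal P(S)$ at a small set of maps. Moreover, for presentable $X$, restriction from colimit-preserving functors $Y\to X$ to functors $S\to X$ is fully faithful [HTT, 5.1.5.6 and §5.5.4]. A small full subcategory containing a dense full subcategory is dense [HTT, 4.3.2.8]. A map of chains is dense if it is so fiberwise.

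**Lemma 8.2.** *Let $S\to Y$ be a dense map from a small chain to a presentable chain, and let $X$ be a presentable chain. Then $\mathrm{Map}(Y,X)\to\mathrm{Map}(S,X)$ is an inclusion of components. Its image consists of the maps for which each $S_{ij}\to X_{ij}$ extends to a colimit-preserving functor on $Y_{ij}$.*

*Proof.* First consider single rows, and write $t$ for transport. A functor over $[m]^{op}$ consists of functors $\varphi_i$ on fibers and transformations $t\varphi_{i+1}\to\varphi_it$. It preserves cocartesian arrows exactly when these are invertible.

If the $\varphi_i$ preserve colimits, so do both sides of these transformations. By density, the functors, the transformations and their invertibility are then determined by restriction to $S$. This proves the claim for rows, both with and without the requirement to preserve cocartesian arrows.

In general, $\mathrm{Map}(Y,X)$ is an iterated fiber product of such spaces: those of functors $Y^j\to X^j$ with that requirement, over those of functors $Y^j\to X^{j+1}$ without it. The claim passes to these fiber products. ∎

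Call a functor $S\to Z$ of small categories a **cover** if $\mathcal P(Z)\to\mathcal P(S)$ is fully faithful. Localizations are covers, covers compose, and a cover followed by a dense functor is dense.

**Lemma 8.3.** *Every diagram $Z$ of small chains, indexed by a finite poset $J$, receives a natural fiberwise cover from a diagram of small ordinary chains.*

*Proof.* We first prove a factorization statement. Let $A\to V$ be a map of poset-indexed diagrams of small categories, with $A$ objectwise ordinary. We claim that it factors as $A\to S\to V$, with $S$ objectwise ordinary and $S\to V$ an objectwise cover.

Represent the map by a strict map of diagrams of quasicategories [Ci, Theorem 7.9.8], and take categories of simplices. This gives a map $A'\to V'$ of ordinary diagrams over $A\to V$. The last-vertex maps $A'\to A$ and $V'\to V$ are localizations [Ci, Proposition 7.3.15].

Let $S$ be the Grothendieck construction of the span $A\leftarrow A'\to V'$, and let $Y$ be its pushout. Then $S$ is ordinary, and we have natural maps $A\to S\to Y\to V$. The map $S\to Y$ is a localization [HTT, 3.3.4.3]. Both $V'\to Y$ and $V'\to V$ are localizations, so $Y\to V$ is a cover. This proves the claim.

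Now regard each row $Z^j$ as a diagram on $J\times[m]^{op}$. We construct $S^j\to Z^j$ inductively, starting from $S^{-1}=\emptyset$. Let $\mathrm{Fr}$ be the free cocartesian fibration functor, left adjoint to the forgetful functor to categories over $[m]^{op}$. It is given by a comma category [GHN, Theorem 4.5], so it preserves ordinary categories.

The composite $S^{j-1}\to Z^{j-1}\to Z^j$ corresponds to a map $\mathrm{Fr}(S^{j-1})\to Z^j$ of diagrams on $J\times[m]^{op}$. Factor it through $S^j$ as in the claim. The unit of the adjunction supplies $S^{j-1}\to S^j$ and the required commutative square. ∎

For a small ordinary category $S$, let $US$ be the projective model category of simplicial presheaves, which presents $\mathcal P(S)$. For a combinatorial model category $M$, let $cM$ be the category of Reedy cofibrant cosimplicial objects whose structure maps are weak equivalences.

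The category of left Quillen functors $US\to M$ and all natural transformations is equivalent to $\mathrm{Fun}(S,cM)$, pseudonaturally in both variables [Du1, §3]. The derived functor $\mathcal P(S)\to LM$ extends the composite $S\to cM\to LM$, whose second map is evaluation at $[0]$.

Ordinary chains are arrays of functors and natural transformations, so $U$ and $c$ act on them. Thus maps of Quillen chains $US\to E$ correspond to maps of chains $S\to cE$. Evaluation at $[0]$ gives a natural map of chains $cE\to\mathrm{Loc}(E)$.

The next lemma is a form of Dugger's theorem [Du2].

**Lemma 8.4.** *Every small set of objects of $cM$ lies in a small full subcategory $S$ for which $S\to LM$ is dense.*

*Proof.* A cosimplicial object whose structure maps are weak equivalences has a natural weak equivalence to the constant object on its zeroth term. Together with functorial Reedy cofibrant replacement, this shows that $L(cM)\simeq LM$. Since $L$ preserves filtered colimits, $LM$ is the filtered colimit, in a larger universe, of the categories $LS$ for small full $S\subset cM$.

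Choose $S_0$ containing the given set and representatives for a small dense full subcategory of $LM$. Given $S_p$, consider the lifting problems of $\partial D^r\subset D^r$ against the maps
$$\mathrm{Map}_{LS_p}(a,b)\to\mathrm{Map}_{LM}(a,b),\qquad a,b\in S_p.$$
Up to homotopy they form a small set, because $LM$ is locally small. Each acquires a solution when $S_p$ is suitably enlarged. So all are solved in some small $S_{p+1}\supset S_p$.

For $S=\bigcup_pS_p$, the functor $LS\to LM$ is then fully faithful. Its image contains a dense full subcategory, so it is dense. Hence so is $S\to LM$. ∎

*Proof of Theorem 8.1.* Let $\mathcal A$ be the category of dense maps $S\to X$ from small ordinary chains. Let $\mathcal B$ be the category of pairs consisting of $E\in\mathrm{Mod}(X)$ and a map $S\to cE$ from a small ordinary chain, such that $S\to\mathrm{Loc}(E)\simeq X$ is dense. There are forgetful functors
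$$\mathrm{Mod}(X)\longleftarrow\mathcal B\longrightarrow\mathcal A.$$
We show that $\mathcal A$ is weakly contractible and that both functors are weak homotopy equivalences.

Consider a diagram in $\mathcal A$ indexed by a finite poset $I$. Choose small dense full subcategories of the $X_{ij}$ that contain its images and are preserved by the structure functors. This is possible by induction along the finite poset $[m]^{op}\times[n]$. They form a small chain, which extends our diagram to an $I^\triangleright$-diagram of small chains with dense maps to $X$. Lemma 8.3 gives an $I^\triangleright$-diagram in $\mathcal A$. Its restriction to $I$ maps both to the original diagram and to a constant one. The case $I=\emptyset$ shows that $\mathcal A$ is nonempty, so $\mathcal A$ is weakly contractible by Lemma 4.5.

The functor $\mathcal B\to\mathrm{Mod}(X)$ is a cocartesian fibration, with transport given by postcomposition. Take a small diagram in its fiber over $E$. By Lemma 8.4 and the same induction, there is a small full subchain of $cE$ that is dense in $X$ and contains the images of this diagram. Since the subchain is full, the diagram has a cocone with this vertex. The fibers are therefore filtered, hence weakly contractible, and Quillen's Theorem A applies.

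Finally we construct a left adjoint to $\mathcal B\to\mathcal A$. Given $S\to X$, let $E_{ij}$ be the left Bousfield localization of $US_{ij}$ that presents the localization $\mathcal P(S_{ij})\to X_{ij}$. Recall that a left Quillen functor out of $US_{ij}$ remains left Quillen on $E_{ij}$ exactly when its derived functor factors through this localization [Hir, Theorem 3.3.20].

Since $S\to X$ commutes with the structure functors, the $E_{ij}$ form a Quillen chain $E$, with a canonical map $S\to cE$. By Lemma 8.2 there is a unique map $\mathrm{Loc}(E)\to X$ under $S$. It is a fiberwise equivalence, hence an equivalence. So $(E,S)\in\mathcal B$.

Let $(E',S')\in\mathcal B$, and let $S\to S'$ be a map in $\mathcal A$. The composite $S\to cE'$ corresponds to a map $US\to E'$. Its fiberwise derived functors are the given localizations $\mathcal P(S_{ij})\to X_{ij}$, so it descends uniquely to $E\to E'$. By Lemma 8.2, the given homotopy over $X$ extends uniquely from $S$ to $\mathrm{Loc}(E)$. Hence
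$$\mathrm{Map}_{\mathcal B}\bigl((E,S),(E',S')\bigr)\simeq\mathrm{Map}_{\mathcal A}(S,S').$$
Thus $\mathcal B\to\mathcal A$ has a left adjoint, and is a weak homotopy equivalence. ∎

**Corollary 8.5.** *For all $m,n$, the double functor $\mathrm{Loc}$ identifies $\mathsf{Pr}_{m,n}$ with the classifying space of the category of Quillen chains and fiberwise Quillen equivalences. For each $m$, the category $\mathsf{Pr}_{m,\bullet}$ is a localization of the $(2,1)$-category of Quillen rows over $[m]^{op}$ and fiberwise left Quillen functors between them.*

*Proof.* The first category maps to the space $\mathsf{Pr}_{m,n}$ with fibers $\mathrm{Mod}(X)$, which proves the first statement. For the second, let $W$ consist of the fiberwise Quillen equivalences of rows that preserve cocartesian arrows. The classifying spaces just computed, as $n$ varies, form the Rezk nerve of the category of rows with respect to $W$. This presents the localization at $W$ by [MG2, Theorem 3.8]. ∎

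The case $m=0$ is Pavlov's theorem in its $(2,1)$-categorical form.
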